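\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Example}[thm]{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\crn}{\operatorname{cr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[An upper bound theorem for the Conway polynomial]{An upper bound theorem
for coefficients of the Conway polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the coefficient of $z^k$ in the Conway polynomial of a link with
$n$ crossings is at most $n^k/(2^k k!)$ in absolute value. When $n-k$ is odd, the
maximum is attained by the $(2,n)$-torus link. This solves a problem of
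Stoimenow from Ohtsuki's list. The proof interprets the states of the
Chmutov--Khoury--Rossi model as supports of optimal strategies in symmetric
zero-sum games.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\nabla(L)=\sum_k c_k(L)z^k$ be the Conway polynomial of an oriented link
$L$, normalized by
$$\nabla(L_+)-\nabla(L_-)=z\,\nabla(L_0)\ ,\qquad \nabla(\mbox{unknot})=1\ ,$$
and let $\crn(L)$ be the crossing number. A.~Stoimenow asked
\cite[Problem 1.17]{Oh} whether
\begin{equation}\label{eq:st}
|c_k(L)|\ \leq\ \frac{\crn(L)^k}{2^k\,k!}
\end{equation}
for all $L$ and $k$, and, more specifically, whether the largest values of $c_k$
come from the torus links $T(2,n)$ with parallel orientation. We prove
(\ref{eq:st}) for all links and all $k$. We also prove that $T(2,n)$ maximizes
$|c_k|$ among links with at most $n$ crossings whenever its own coefficient
$c_k$ is non-zero, that is, for $k<n$ and $n-k$ odd. For $n-k$ even we find the
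maximum only up to a factor $1-k/n$.

For $k=1$ the inequality is the familiar bound on the linking number. For knots
and $k=2$ it is a theorem of M.~Polyak and O.~Viro \cite{PV}. D.~Bar-Natan
\cite{BN} showed that every Vassiliev knot invariant of order $k$ is
$O(\crn^k)$, and J.~Van Buskirk \cite{VB} bounded the Conway coefficients of
positive braid knots by those of $T(2,n)$. The explicit estimates for general
knots come from the state model of S.~Chmutov, M.~Khoury, and A.~Rossi
\cite{CKR}. For a knot with $n$ crossings and even $k$, R.~Komendarczyk and
A.~Michaelides \cite{KM} deduced from it that $|c_k|\leq\binom nk$. T.~Ito
\cite[Proposition 3.2]{It} added the mirror image of the model and obtained
$|c_k|\leq\frac12\binom nk-\binom{n/2}k$. This is the best earlier estimate
known to us. For large $n$ it is about $2^{k-1}-1$ times the right hand side of
(\ref{eq:st}).

We use the same model and its mirror image. The new observation is that the
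ascending condition of \cite{CKR} is a positivity condition on the solution of a
skew-symmetric linear system. After a perturbation of the system, the minimax
theorem gives an exact identity for the states, and a symmetry of this identity
bounds the number of states of each size.

Section \ref{s:model} recalls the state model and states the bounds for $c_k$.
Section \ref{s:games} introduces the matrix of a Gauss diagram and the notions
we need from game theory. The main result (Theorem \ref{th:main}) is stated in
Section \ref{s:main} and proved in Section \ref{s:proof}.

\section{State model}\label{s:model}

Let $D$ be a diagram of an oriented link $L$, with a base point away from the
crossings. Denote by $\e_c=\pm1$ the sign of a crossing $c$. Following
\cite{CKR}, we call a set $S$ of crossings {\it one-component} if the oriented
smoothing of all its crossings turns $D$ into a single closed curve. A walk along
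this curve from the base point approaches each crossing of $S$ twice, once along
the overpass of $D$ and once along the underpass. A one-component set is {\it
ascending} if each of its crossings is first approached along the overpass. It is
{\it descending} if each is first approached along the underpass. A non-empty set
cannot be both.

\begin{thm}[Chmutov--Khoury--Rossi \cite{CKR}]\label{th:ckr}
For every based diagram $D$ of $L$,
$$\nabla(L)\ =\sum_{S\ \mathrm{ascending}}\Bigl(\prod_{c\in S}\e_c\Bigr)z^{|S|}
\ =\sum_{S\ \mathrm{descending}}\Bigl(\prod_{c\in S}\e_c\Bigr)z^{|S|}\ .$$
\end{thm}

The proof in \cite{CKR} is written out for one and two components, and the model
is closely related to Jaeger's \cite{Ja}. Since we need any number of components,
we include the argument.

\begin{proof}
Denote the first sum by $A(D)$. Let $D_+$, $D_-$, $D_0$ be a skein triple at a
crossing $c$, with a common base point. Sets not containing $c$ contribute
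equally to $A(D_+)$ and $A(D_-)$. If $S\ni c$ is ascending in $D_+$ or in $D_-$,
then $S\setminus\{c\}$ is ascending in $D_0$. Conversely, adding $c$ to an
ascending set of $D_0$ gives an ascending set in exactly one of $D_+$ and $D_-$.
Hence $A(D_+)-A(D_-)=zA(D_0)$.

By induction on the number of crossings, $A(D)-\nabla(L)$ therefore does not
change when a crossing is switched. So we may assume that the based component,
traversed from the base point, meets each of its crossings first on the
underpass. A non-empty one-component set must contain a crossing of the based
component, and the first such crossing is approached along the underpass. Thus
no non-empty set is ascending. If $L$ is a knot, then it is trivial and $A(D)=1$.
Otherwise $L$ is split and $A(D)=0$. In both cases $A(D)=\nabla(L)$. For the
second sum, interchange overpasses and underpasses in this argument.
\end{proof}

\begin{Example}\label{ex:torus}
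Let $D$ be the closure of the positive 2-strand braid with crossings
$1,\dots,n$, based just before the overpass of crossing $1$. The set
$S=\{i_1<\dots<i_k\}$ is one-component if and only if $n-k$ is odd. The walk
changes sides of the braid exactly at the unsmoothed crossings, so it first
approaches $i_j$ along the overpass if and only if $i_j-j$ is even. Ascending
sets thus correspond to sequences $0\leq r_1\leq\dots\leq r_k\leq(n-k-1)/2$, where
$i_j=j+2r_j$. We get the Fibonacci polynomial
\begin{equation}\label{eq:fib}
f_n(z):=\nabla(T(2,n))=\sum_{\substack{0\leq k<n\\ n-k\ \mathrm{odd}}}
\binom{(n+k-1)/2}{k}z^k\ .
\end{equation}
It satisfies $f_0=0$, $f_1=1$, and $f_{n+1}=zf_n+f_{n-1}$.
\end{Example}

\noindent{\bf Corollary of Theorem \ref{th:main}.} {\it Inequality (\ref{eq:st})
holds for every oriented link $L$ and every $k\geq0$. If $0\leq k<n$ and $n-k$ is
odd, then
$$\max_{\crn(L)\leq n}|c_k(L)|\ =\ c_k(T(2,n))\ =\ \binom{(n+k-1)/2}{k}\ .$$}

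In particular, a knot with at most $2g+1$ crossings has
$|c_{2j}|\leq\binom{g+j}{2j}$ for all $j$.

\section{Gauss diagrams and symmetric games}\label{s:games}

For a square matrix $P$ and a set $S$ of indices, $P_S$ denotes the principal
submatrix on $S$. Similarly $x_S$ is the restriction of a vector $x$. A vector is
{\it positive} if all its coordinates are strictly positive.

\begin{defn}
A {\it long Gauss diagram} is an interval $[0,\lambda]$ with finitely many
arrows whose endpoints are distinct interior points. The tail of an arrow $c$ is
denoted by $o_c$ and its head by $u_c$.

A set $T$ of arrows determines a {\it walk}. It starts at $0$ and moves to the
right with unit speed. On reaching an endpoint of an arrow of $T$, it jumps to
the other endpoint and continues to the right. It stops at $\lambda$. The set $T$
is {\it one-component} if the walk covers the whole interval.
\end{defn}

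With a based diagram $D$ of a link with $\mu$ components we associate a long
Gauss diagram $G_D$. Cut the based component at the base point, and cut each of
the other components at a point which is not a crossing. This gives intervals
$I_1,\dots,I_\mu$, where $I_1$ comes from the based component. Place them in this
order in $[0,\lambda]$, with $I_1$ starting at $0$ and with a gap after each
interval. For every crossing draw an arrow from the overpass to the underpass,
and let $C$ be the set of these arrows. For every $i\geq2$ draw an {\it auxiliary}
arrow from the left end of $I_i$ to its right end, and let $Z$ be the set of
auxiliary arrows. Thus $|Z|=\mu-1$.

The jumps along $Z$ close $I_2,\dots,I_\mu$ into circles and attach the gaps to
the end of $I_1$. So they restore the components of $D$. A jump along an arrow of
$C$ is the oriented smoothing of the crossing. Consequently, {\it a set
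$S\subseteq C$ is one-component in $D$ if and only if $S\cup Z$ is one-component
in $G_D$, and then the two walks approach the overpasses and underpasses of $S$
in the same order.}

\begin{defn}
For an arrow $d$ of a long Gauss diagram put
$$\ph_d(t):=\tfrac12\bigl(\sgn(t-o_d)-\sgn(t-u_d)\bigr)\ ,$$
where $\sgn 0=0$. The {\it intersection matrix} $J$ and the {\it displacement
vector} $\xi$, both indexed by the arrows, are
$$J_{cd}:=\ph_d(u_c)-\ph_d(o_c)\ ,\qquad \xi_c:=u_c-o_c\ .$$
\end{defn}

The matrix $J$ is skew-symmetric, because
$$2J_{cd}=\sgn(u_c-o_d)+\sgn(o_c-u_d)-\sgn(u_c-u_d)-\sgn(o_c-o_d)\ .$$
It is the usual signed intersection matrix of a chord diagram \cite{Bo,BG}.

\begin{Example}\label{ex:trefoil}
For the trefoil of Example \ref{ex:torus}, place the endpoints
$o_1$, $u_2$, $o_3$, $u_1$, $o_2$, $u_3$ at the points $1,\dots,6$. Then
$$J=\begin{pmatrix}0&-1&1\\1&0&-1\\-1&1&0\end{pmatrix},\qquad
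\xi=\begin{pmatrix}3\\-3\\3\end{pmatrix}.$$
For $T=\{1,2\}$, $\{2,3\}$, $\{1,3\}$ the solutions of $J_Tx+\xi_T=0$ are $(3,3)$,
$(-3,-3)$, $(3,-3)$. The first set is ascending, the second is descending, and
the third is neither. Lemma \ref{l:first} will show that the signs of the
solution always carry this information.
\end{Example}

\begin{defn}
A {\it game} on a finite set is a real skew-symmetric matrix $P$ indexed by this
set. It is {\it generic} if $P_S$ is invertible whenever $|S|$ is even. A
non-empty set $S$ is {\it balanced} if the kernel of $P_S$ contains a positive
vector.
\end{defn}

In the language of game theory, $P$ is the payoff matrix of a symmetric zero-sum
game, and $S$ is balanced if the subgame on $S$ has a completely mixed optimal
strategy. Each principal minor of even order is a non-zero polynomial in the
entries above the diagonal. So generic games are dense among all games.

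We will use von Neumann's minimax theorem \cite{vN} in its symmetric form: {\it
for every game $P$ on a non-empty set there is a non-zero vector $x$ with
$x_c\geq0$ and $(Px)_c\leq0$ for all $c$.}

\section{Main Theorem}\label{s:main}

\begin{defn}
For $n\geq0$ and $k\geq1$ put
$$\Phi(n,k):=\binom{\lfloor (n+k)/2\rfloor}{k}+
\binom{\lfloor (n+k-1)/2\rfloor}{k}\ .$$
\end{defn}

This number is non-decreasing in $n$ and vanishes for $n<k$. Writing $[z^k]$ for
the coefficient of $z^k$, we have from (\ref{eq:fib}), for $n\geq1$,
\begin{equation}\label{eq:phi}
\Phi(n,k)=\begin{cases}
[z^k]\ 2f_n & \mbox{if $n-k$ is odd,}\\
[z^k]\ (f_{n+1}+f_{n-1}) & \mbox{if $n-k$ is even.}
\end{cases}
\end{equation}

\begin{thm}\label{th:main}
Let $D$ be a based diagram with $n$ crossings of an oriented link $L$, and let
$k\geq1$. Then at most $\Phi(n,k)$ sets of $k$ crossings of $D$ are ascending or
descending. Consequently,
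$$|c_k(L)|\ \leq\ \tfrac12\,\Phi(n,k)\ .$$
\end{thm}

\begin{Example}
Every knot with at most nine crossings satisfies
$$|c_2|\leq10\ ,\qquad |c_4|\leq15\ ,\qquad |c_6|\leq7\ ,\qquad |c_8|\leq1\ .$$
All four bounds are attained by $\nabla(T(2,9))=1+10z^2+15z^4+7z^6+z^8$. For
comparison, the estimate of \cite{It} gives $|c_4|\leq60$.
\end{Example}

\begin{proof}[Proof of the Corollary]
The coefficient $c_0$ is $0$ or $1$, so let $k\geq1$. The formula for the maximum
follows from the theorem, the monotonicity of $\Phi$, and (\ref{eq:phi}).

For (\ref{eq:st}), take $n=\crn(L)$. We may assume that $k\leq n$. Then
$$\frac{k!\,\Phi(n,k)}2=\begin{cases}
\displaystyle\prod_{i=0}^{k-1}\Bigl(\frac{n+k-1}2-i\Bigr)
& \mbox{if $n-k$ is odd,}\\[12pt]
\displaystyle\frac n2\,\prod_{i=1}^{k-1}\Bigl(\frac{n+k}2-i\Bigr)
& \mbox{if $n-k$ is even.}
\end{cases}$$
In both cases this is a product of $k$ positive numbers with arithmetic mean
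$n/2$. So it does not exceed $(n/2)^k$.
\end{proof}

\section{Proof}\label{s:proof}

We first express the ascending and descending conditions through $J$ and $\xi$.
Next we derive an identity for the balanced sets of a generic game and extract
from it the bound $\Phi(n,k)$. Finally we construct a generic game in which all
ascending and descending sets of $D$ are counted by this bound.

\subsection{The first approach as a sign.}

\begin{lem}\label{l:first}
Let $T$ be a non-empty one-component set of arrows of a long Gauss diagram. Then
$J_T$ is invertible. The solution $x$ of $J_Tx+\xi_T=0$ has $x_c>0$ if the walk
reaches $o_c$ before $u_c$, and $x_c<0$ otherwise.
\end{lem}

Here ``reaches'' means arrival from the left, before the jump. The invertibility
of $J_T$ is well known \cite{Bo,BG}; we reprove it along the way.

\begin{proof}
For $x\in\R^T$ consider the step function $\ph=\sum_{d\in T}x_d\ph_d$. It vanishes
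near $0$, jumps by $x_c$ at $o_c$, and jumps by $-x_c$ at $u_c$. Its value at a
jump is the mean of the two one-sided limits. By the definition of $J$,
$$(J_Tx)_c=\ph(u_c)-\ph(o_c)\ .$$

Suppose that $J_Tx=0$. Then $\ph$ has equal values and opposite jumps at $o_c$ and
$u_c$. Hence $\ph(o_c-0)=\ph(u_c+0)$ and $\ph(u_c-0)=\ph(o_c+0)$ for all $c\in T$.
This says that $\ph$ is constant along the walk. Since the walk covers the
interval, $\ph=0$, and so $x=0$. Thus $J_T$ is invertible.

Now let $\tau(t)$ be the time at which the walk passes a point $t$ which is not
an endpoint of an arrow of $T$. Let $a_c$ and $b_c$ be the times at which it
reaches $o_c$ and $u_c$. These times are distinct, and
$$\tau(o_c-0)=\tau(u_c+0)=a_c\ ,\qquad \tau(u_c-0)=\tau(o_c+0)=b_c\ .$$
Put $x_c:=b_c-a_c$. The function $\tau(t)-t$ is a step function which vanishes
near $0$ and has the same jumps as $\ph=\sum_d x_d\ph_d$. So $\tau(t)=t+\ph(t)$.
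Taking means of one-sided limits, we get
$$o_c+\ph(o_c)=\frac{a_c+b_c}2=u_c+\ph(u_c)\ .$$
This is the equation $(J_Tx)_c+\xi_c=0$. Finally, $x_c>0$ exactly when $a_c<b_c$.
\end{proof}

\subsection{A partition into intervals.}

Let $P$ be a generic game on a set $C$, and let $S$ be balanced. Then $|S|$ is
odd, because $P_S$ is singular. The kernel of $P_S$ is one-dimensional. Indeed,
otherwise it would contain a non-zero vector vanishing at some $c\in S$, and the
even matrix $P_{S\setminus\{c\}}$ would be singular.

Let $x^S$ be the positive kernel vector with coordinate sum $1$, extended by zero
to $C$. For $c\notin S$ we have $(Px^S)_c\neq0$, since the even matrix
$P_{S\cup\{c\}}$ is invertible. Put
$$N(S):=\{c\in C\setminus S\ :\ (Px^S)_c<0\}\ .$$
The next lemma restates the known uniqueness of the optimal strategy in a generic
symmetric game; see \cite{Ka,Br}.

\begin{lem}\label{l:part}
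For every non-empty $R\subseteq C$ there is exactly one balanced set $S$ with
$S\subseteq R\subseteq S\cup N(S)$.
\end{lem}

\begin{proof}
Apply the minimax theorem to $P_R$, and extend the resulting vector $x$ by zero.
Let $S$ be its support. In the sum $0=x^{\top}Px=\sum_{c\in S}x_c(Px)_c$ all terms
are non-positive, so $(Px)_c=0$ for $c\in S$. Thus $S$ is balanced and $x$ is a
positive multiple of $x^S$. For $c\in R\setminus S$ the number $(Px)_c$ is
non-positive and non-zero, so $c\in N(S)$.

Suppose that $S$ and $S'$ both have the required property. Then
$$(x^{S'})^{\top}Px^S=\sum_{c\in S'\setminus S}x^{S'}_c\,(Px^S)_c\ \leq\ 0\ ,$$
with equality only if $S'\subseteq S$. The same holds with $S$ and $S'$
interchanged. By skew-symmetry the two expressions add up to zero. Hence both
vanish and $S=S'$.
\end{proof}

Let $|C|=n$. Summing $w^{|R|}$ over all non-empty $R\subseteq C$, we obtain
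\begin{equation}\label{eq:odd}
\sum_{S\ \mathrm{balanced}}w^{|S|}(1+w)^{|N(S)|}\ =\ (1+w)^n-1\ .
\end{equation}
Identities of this type are used in geometric optimization; compare \cite{GW}.

\subsection{Comparison with the torus links.}

Identity (\ref{eq:odd}) by itself gives the bound $\binom nk$. The improvement
comes from the fact that all the exponents $|S|$ have the same parity.

\begin{lem}\label{l:sym}
Let $n\geq1$ and $\kappa\in\{0,1\}$. Let $(k_i,\ell_i)$ be a finite family of pairs
of non-negative integers, with $k_i\equiv\kappa\pmod2$ for all $i$, such that
\begin{equation}\label{eq:hyp}
\sum_i w^{k_i}(1+w)^{\ell_i}=(1+w)^n+(-1)^\kappa\ .
\end{equation}
Then, for each $k\geq1$, at most $\Phi(n,k)$ indices $i$ have $k_i=k$.
\end{lem}

\begin{proof}
We may assume that $k\equiv\kappa\pmod 2$. Put $z=\rho-\rho^{-1}$, where $\rho$ is a
variable. The roots of $X^2=zX+1$ are $\rho$ and $-\rho^{-1}$, so
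$$(\rho+\rho^{-1})f_m(z)=\rho^m-(-\rho)^{-m}\ .$$
Similarly $\rho^m+(-\rho)^{-m}=g_m(z)$, where $g_0=2$ and $g_m=f_{m+1}+f_{m-1}$ for
$m\geq1$. The polynomials $f_m$ and $g_m$ have non-negative coefficients. The
constant term of $f_m$ is $1$ for odd $m$, and that of $g_m$ is $2$ for even $m$.

Substitute $w=\rho^2-1=\rho z$ in (\ref{eq:hyp}) and divide by $\rho^n$. This gives
\begin{equation}\label{eq:rho}
\sum_i z^{k_i}\rho^{m_i}=\rho^n+(-1)^\kappa\rho^{-n}\ ,
\qquad m_i:=k_i+2\ell_i-n\ .
\end{equation}
All the $m_i$ have the parity of $n-\kappa$. The substitution
$\rho\mapsto-\rho^{-1}$ fixes $z$. It sends $\rho^{m_i}$ to
$(-1)^{n-\kappa}\rho^{-m_i}$, and it multiplies the right hand side of
(\ref{eq:rho}) by $(-1)^{n-\kappa}$. Therefore (\ref{eq:rho}) remains true with
every $m_i$ replaced by $-m_i$. Adding the two identities, we get
\begin{equation}\label{eq:sym}
\sum_i z^{k_i}\bigl(\rho^{m_i}+\rho^{-m_i}\bigr)
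=2\bigl(\rho^n+(-1)^\kappa\rho^{-n}\bigr)\ .
\end{equation}

If $n-\kappa$ is odd, divide (\ref{eq:sym}) by $\rho+\rho^{-1}$. It becomes
$$\sum_i z^{k_i}f_{|m_i|}(z)=2f_n(z)\ ,\qquad\mbox{with all $m_i$ odd.}$$
If $n-\kappa$ is even, then (\ref{eq:sym}) reads
$$\sum_i z^{k_i}\,\tfrac12\, g_{|m_i|}(z)=g_n(z)\ ,\qquad
\mbox{with all $m_i$ even.}$$
In either case we have an identity of polynomials in $z$. Every summand on the
left has non-negative coefficients, and each $i$ with $k_i=k$ contributes $1$ to
the coefficient of $z^k$. By (\ref{eq:phi}), the coefficient of $z^k$ on the right
is $\Phi(n,k)$.
\end{proof}

We need two versions of the resulting bound, one for each parity of $\mu$.

\begin{prop}\label{p:game}
Let $|C|=n\geq1$, let $*\notin C$, and let $k\geq1$.

{\rm (a)} A generic game on $C$ has at most $\Phi(n,k)$ balanced sets with $k$
elements.

{\rm (b)} Let $P$ be a generic game on $C\cup\{*\}$. There are at most $\Phi(n,k)$
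sets $S\subseteq C$ with $k$ elements for which $P_{S\cup\{*\}}$ has a kernel
vector $v$ such that $v_*=1$ and one of $v_S$, $-v_S$ is positive.
\end{prop}

\begin{proof}
Part (a) follows from (\ref{eq:odd}) and Lemma \ref{l:sym} with $\kappa=1$.

For part (b), put $P^+:=P$, and let $P^-$ be obtained from $P$ by changing the
signs of the row and the column $*$. Both games are generic. Denote their sets
$N(\cdot)$ by $N^\pm(\cdot)$. Let $\mathcal F^\pm$ be the family of all
$S\subseteq C$ for which $S\cup\{*\}$ is balanced in $P^\pm$. All these $S$ have
even size. If $v_S$ is positive then $S\in\mathcal F^+$, and if $-v_S$ is positive
then $S\in\mathcal F^-$.

Apply Lemma \ref{l:part} in the game $P^\pm$ to the sets $R\cup\{*\}$ with
$R\subseteq C$, and sum the weights $w^{|R|}$. Separating the balanced sets which
contain $*$ from those which do not, we obtain
$$(1+w)^n=\sum_{S\in\mathcal F^\pm}w^{|S|}(1+w)^{|N^\pm(S\cup\{*\})|}
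\ +\sum_{\substack{B\subseteq C\ \mathrm{balanced}\\ *\,\in N^\pm(B)}}
w^{|B|}(1+w)^{|N^\pm(B)\cap C|}\ .$$
The balanced sets $B\subseteq C$ and the sets $N^\pm(B)\cap C$ depend only on the
generic game $P_C$. The numbers $(P^+x^B)_*$ and $(P^-x^B)_*$ are non-zero and
opposite, so each $B$ occurs in the last sum for exactly one choice of sign. By
(\ref{eq:odd}) for $P_C$, the last sums for the two signs add up to $(1+w)^n-1$.
Hence
$$\sum_{\pm}\ \sum_{S\in\mathcal F^\pm}w^{|S|}(1+w)^{|N^\pm(S\cup\{*\})|}
=(1+w)^n+1\ .$$
Now Lemma \ref{l:sym} applies with $\kappa=0$.
\end{proof}

\subsection{The game of a link diagram.}

We can now prove Theorem \ref{th:main}. For $n=0$ there is nothing to prove, so
let $n\geq1$. Let $\mathcal S$ be the family of ascending or descending sets of $k$
crossings of $D$. Take the long Gauss diagram $G_D$, with arrows $C\cup Z$, and
form the game
$$M=\begin{pmatrix}J&\xi\\-\xi^{\top}&0\end{pmatrix}$$
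on $C\cup Z\cup\{*\}$.

Let $S\in\mathcal S$ and $T=S\cup Z$. The set $T$ is one-component in $G_D$. By
Lemma \ref{l:first}, $J_T$ is invertible, and the coordinates of
$-J_T^{-1}\xi_T$ indexed by $S$ are all positive or all negative. These are open
conditions on $M$, and $\mathcal S$ is finite. So there is a generic game $M'$ near
$M$, with blocks $J'$ and $\xi'$, which satisfies them for all $S\in\mathcal S$.

For $S\in\mathcal S$ put $x=-(J'_T)^{-1}\xi'_T$ and $v=(x,1)$. Then $v$ lies in the
kernel of $M'_{T\cup\{*\}}$. For the rows indexed by $T$ this is the definition of
$x$, and for the last row we have $-(\xi'_T)^{\top}x=(J'_Tx)^{\top}x=0$. Moreover,
one of $v_S$, $-v_S$ is positive.

It remains to eliminate the auxiliary arrows. Put $Y=Z$ if $|Z|$ is even, and
$Y=Z\cup\{*\}$ if $|Z|$ is odd. Since $|Y|$ is even, $M'_Y$ is invertible. Write
$M'$ in blocks corresponding to the complement of $Y$ and to $Y$, and let $P$ be
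the Schur complement:
$$M'=\begin{pmatrix}E&F\\-F^{\top}&M'_Y\end{pmatrix},\qquad
P:=E+F(M'_Y)^{-1}F^{\top}\ .$$
(If $Y$ is empty, then $P=M'$.) The matrix $P$ is skew-symmetric. For every set
$U$ of its indices, $P_U$ is the Schur complement of $M'_Y$ in $M'_{U\cup Y}$. This
has two consequences. First,
$$\det P_U=\det M'_{U\cup Y}\big/\det M'_Y\ ,$$
so $P$ is generic. Second, if $v$ is in the kernel of $M'_{U\cup Y}$, then $v_U$ is
in the kernel of $P_U$.

{\bf Even number of components.} Here $|Z|$ is odd and $P$ is a game on $C$. For
$S\in\mathcal S$ the vector $v_S$ lies in the kernel of $P_S$, so $S$ is balanced.
Proposition \ref{p:game}(a) gives $|\mathcal S|\leq\Phi(n,k)$.

{\bf Odd number of components.} Here $|Z|$ is even and $P$ is a game on
$C\cup\{*\}$. For $S\in\mathcal S$ the vector $(v_S,1)$ lies in the kernel of
$P_{S\cup\{*\}}$. Proposition \ref{p:game}(b) gives $|\mathcal S|\leq\Phi(n,k)$.

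Finally, add the two formulas of Theorem \ref{th:ckr}. Since $k\geq1$, no set of
$\mathcal S$ is both ascending and descending. So
$$2|c_k(L)|=\Bigl|\sum_{S\in\mathcal S}\ \prod_{c\in S}\e_c\Bigr|
\ \leq\ |\mathcal S|\ \leq\ \Phi(n,k)\ .$$
Theorem \ref{th:main} is proved. \hspace{\fill}$\square$

\subsection{Remarks.}

{\bf 1.} If $n-k$ is even and $1\leq k<n$, then $c_k(T(2,n))=0$, and the natural
candidate for the maximum is $T(2,n-1)$. Theorem \ref{th:main} and
(\ref{eq:fib}) give
$$\Bigl(1-\frac kn\Bigr)\frac{\Phi(n,k)}2\ =\ c_k(T(2,n-1))\ \leq\
\max_{\crn(L)\leq n}|c_k(L)|\ \leq\ \frac{\Phi(n,k)}2\ .$$
We have not proved that the lower bound is exact. For knots and $k=2$ this case
is discussed in \cite[Section 3.2]{It}.

{\bf 2.} Planarity of $D$ was used only in Theorem \ref{th:ckr}. For a based
virtual link diagram with $n$ classical crossings the two state sums may differ
\cite{CKR}. Our proof shows that the absolute values of their coefficients of
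$z^k$ add up to at most $\Phi(n,k)$.

{\bf 3.} The $\pm1$ matrix of a tournament is a generic game, since its even
principal Pfaffians are odd integers. Its balanced triples are the cyclic
triangles. So Proposition \ref{p:game}(a) extends the bound of M.~Kendall and
B.~Babington Smith \cite{KS} on the number of cyclic triangles, which is
$(n^3-n)/24$ for odd $n$ and $(n^3-4n)/24$ for even $n$.

{\bf 4.} For $n-k\geq2$, the number $\Phi(n,k)$ is the number of facets of the
cyclic polytope of dimension $n-k$ with $n$ vertices. It is thus the bound in
P.~McMullen's Upper Bound Theorem \cite{Mc}, which suggested our approach,
together with its probabilistic form due to U.~Wagner and E.~Welzl \cite{WW}. The
symmetry $m_i\mapsto-m_i$ in Lemma \ref{l:sym} plays the role of the
Dehn--Sommerville relations.

\begin{thebibliography}{CKR}

\bibitem[BN]{BN} D.~Bar-Natan, {\it Polynomial invariants are polynomial},
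Math. Res. Lett. {\bf 2} (1995) 239--246.

\bibitem[BG]{BG} D.~Bar-Natan, S.~Garoufalidis, {\it On the
Melvin--Morton--Rozansky conjecture}, Invent. Math. {\bf 125} (1996) 103--133.

\bibitem[Bo]{Bo} A.~Bouchet, {\it Unimodularity and circle graphs}, Discrete
Math. {\bf 66} (1987) 203--208.

\bibitem[Br]{Br} F.~Brandl, {\it The distribution of optimal strategies in
symmetric zero-sum games}, Games Econom. Behav. {\bf 104} (2017) 674--680.
arXiv:1611.06845.

\bibitem[CKR]{CKR} S.~Chmutov, M.~C.~Khoury, A.~Rossi, {\it Polyak-Viro formulas
for coefficients of the Conway polynomial}, J. Knot Theory Ramifications {\bf 18}
(2009) 773--783. arXiv:0810.3146.

\bibitem[GW]{GW} B.~G\"artner, E.~Welzl, {\it A simple sampling lemma: analysis
and applications in geometric optimization}, Discrete Comput. Geom. {\bf 25}
(2001) 569--590.

\bibitem[It]{It} T.~Ito, {\it Special alternating knots with sufficiently many
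twist regions have no chirally cosmetic surgeries}, arXiv:2301.09855.

\bibitem[Ja]{Ja} F.~Jaeger, {\it A combinatorial model for the Homfly
polynomial}, European J. Combin. {\bf 11} (1990) 549--558.

\bibitem[Ka]{Ka} I.~Kaplansky, {\it A contribution to von Neumann's theory of
games}, Ann. of Math. {\bf 46} (1945) 474--479.

\bibitem[KS]{KS} M.~G.~Kendall, B.~Babington Smith, {\it On the method of paired
comparisons}, Biometrika {\bf 31} (1940) 324--345.

\bibitem[KM]{KM} R.~Komendarczyk, A.~Michaelides, {\it Ropelength, crossing
number and finite type invariants of links}, Algebr. Geom. Topol. {\bf 19} (2019)
3335--3357. arXiv:1604.03870.

\bibitem[Mc]{Mc} P.~McMullen, {\it The maximum numbers of faces of a convex
polytope}, Mathematika {\bf 17} (1970) 179--184.

\bibitem[vN]{vN} J.~von Neumann, {\it Zur Theorie der Gesellschaftsspiele},
Math. Ann. {\bf 100} (1928) 295--320.

\bibitem[Oh]{Oh} T.~Ohtsuki (ed.), {\it Problems on invariants of knots and
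3-manifolds}, Geom. Topol. Monogr. {\bf 4} (2002) 377--572. arXiv:math/0406190.

\bibitem[PV]{PV} M.~Polyak, O.~Viro, {\it On the Casson knot invariant}, J. Knot
Theory Ramifications {\bf 10} (2001) 711--738.

\bibitem[VB]{VB} J.~M.~Van Buskirk, {\it Positive knots have positive Conway
polynomials}, in: Knot theory and manifolds, Lecture Notes in Math. {\bf 1144},
Springer, 1985, 146--159.

\bibitem[WW]{WW} U.~Wagner, E.~Welzl, {\it A continuous analogue of the Upper
Bound Theorem}, Discrete Comput. Geom. {\bf 26} (2001) 205--219.

\end{thebibliography}

\end{document}
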